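\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand\tensor{\otimes}

\begin{document}

\title{On Braided Lie Brackets as Polarized Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareigis introduced $n$-ary brackets on algebras graded by an abelian
group with a bicharacter, and proved that they preserve primitive
elements. We give a short proof of his theorem. After suitable
parameters of square zero are adjoined, each bracket is an $n$-th
power. The theorem becomes the identity $(X+Y)^n=X^n+Y^n$ for
$YX=\zeta XY$, which is proved by rotating words. No shuffles,
partitions or Gaussian binomial coefficients are needed. The same
parameters give the symmetry and Jacobi identities and the antipode of
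the universal enveloping algebra.
\end{abstract}

\maketitle

\section{Introduction}

In a braided Hopf algebra the commutator of two primitive elements need
not be primitive. For braidings given by a bicharacter, Pareigis
\cite{P1} found a substitute: a partially defined $n$-ary bracket for
each primitive $n$-th root of unity $\zeta$. His theory of Lie algebras
rests on the formula \cite[Theorem 3.1]{P1}
$$[x_1\tensor1+1\tensor x_1,\ldots,x_n\tensor1+1\tensor x_n]
=[x_1,\ldots,x_n]\tensor1+1\tensor[x_1,\ldots,x_n].$$

The proof in \cite{P1} determines the coefficient of each mixed term on
the left. A cocycle identity on the symmetric group reduces the problem
to one ordering of the variables. The contributions to this ordering
are indexed by shuffles, the shuffles are counted by partitions, and
Sylvester's product formula shows that the resulting Gaussian binomial
coefficient vanishes at $\zeta$. The theorem was extended to
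Yetter-Drinfeld modules in \cite[Theorem 5.3]{P2}. Ardizzoni
\cite[Section 10]{A} treats braided vector spaces by a calculation
inspired by \cite{P2}, again through Gaussian binomial coefficients.
Westerland \cite{W} discusses these and other operations on primitive
elements.

We will avoid this calculation. We adjoin parameters $t_i$ for which
$$(t_1x_1+\ldots+t_nx_n)^n=t_1\cdots t_n\,[x_1,\ldots,x_n].$$
Pareigis's condition on the degrees of the $x_i$ is exactly the
condition that the relations between the parameters be consistent.
These relations show at once that $X=\sum t_i(x_i\tensor1)$ and
$Y=\sum t_i(1\tensor x_i)$ satisfy $YX=\zeta XY$, and the theorem reads
$(X+Y)^n=X^n+Y^n$. Here the sum of the words with $r$ letters $X$ is
both fixed and multiplied by $\zeta^r$ when the words are rotated, so
it is zero for $0<r<n$.

The complete proof consists of the construction of the parameters,
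Lemmas \ref{power} and \ref{potter}, and a one-line computation. It
quotes no other result and has the generality of \cite{P1}: the base
ring is any integral domain, and the algebra may have torsion. Section
4 is not needed for it. There we show that the parameters also replace
the other long calculations of \cite{P1}.

The ingredients are classical. The identity $(X+Y)^n=X^n+Y^n$ is due to
Potter \cite{Po}; see \cite{HMS} for its history. It is the usual
reason why the $n$-th power of a single primitive element can be
primitive, as in Kharchenko \cite[Theorem 5.1]{K}. Rotating words is a
standard device at roots of unity, familiar from cyclic sieving
\cite{RSW}. The parameters are modelled on ordinary polarization and on
the Grassmann envelope of a superalgebra, and are related to
Scheunert's twisting of Lie color algebras \cite{S}. What we have not
seen elsewhere is their use to turn Pareigis's brackets into powers,
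and the proofs that result.

\section{Parameters and the Bracket Multiplication}

We fix an integral domain $k$, an additive abelian group $G$, and a
bicharacter $\chi:G\times G\to k^*$. A primitive $n$-th root of unity
is an element of order $n$ in $k^*$. A $(G,\chi)$-algebra is a
$G$-graded associative $k$-algebra $A$ with unit. Its tensor square
$A\tensor A$ is a $(G,\chi)$-algebra with the product
$$(a\tensor b)(c\tensor d)=\chi(\deg b,\deg c)\,ac\tensor bd$$
on homogeneous elements.

\begin{defn}[\cite{P1}]\label{bracket}
For $\zeta\in k^*$, a tuple $(g_1,\ldots,g_n)$ in $G$ is called a
\emph{$\zeta$-family} if $\chi(g_i,g_j)\chi(g_j,g_i)=\zeta^2$ whenever
$i\ne j$. The associated \emph{bracket} of elements $x_i\in A_{g_i}$ is
$$[x_1,\ldots,x_n]:=\sum_{\sigma\in S_n}\rho(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(n)},\qquad
\rho(\sigma):=\prod_{\substack{i<j\\ \sigma(i)>\sigma(j)}}
\zeta^{-1}\chi(g_{\sigma(j)},g_{\sigma(i)}).$$
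\end{defn}

We recall two standard algebras. Given $q_{ij}\in k^*$ for
$1\le i<j\le n$, let $Q$ have generators $t_1,\ldots,t_n$ and relations
$t_jt_i=q_{ij}t_it_j$. The monomials $t^a=t_1^{a_1}\cdots t_n^{a_n}$
form a $k$-basis of $Q$. Indeed, they span. On the free module with
basis $(e_a)$ the product
$e_ae_b=\big(\prod_{i<j}q_{ij}^{a_jb_i}\big)e_{a+b}$ is associative,
since the scalar is bimultiplicative, and $Q$ maps to this algebra with
$t^a\mapsto e_a$.

In $\Lambda:=Q/(t_1^2,\ldots,t_n^2)$ every word with a repeated letter
is zero, and the $t^a$ with all $a_i\le1$ form a basis. We give
$\Lambda\tensor A$ the \emph{ordinary} product, in which $\Lambda$
commutes with $A$, and write $ta$ for $t\tensor a$. Since $\Lambda$ is
free, we may compare coefficients of $t_1\cdots t_n$ in
$\Lambda\tensor A$.

\begin{defn}\label{param}
Elements $t_1,\ldots,t_n$ of a $k$-algebra are \emph{parameters} for
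the $\zeta$-family $(g_1,\ldots,g_n)$ if
\begin{equation}\label{rel}
t_i^2=0,\qquad \chi(g_i,g_j)\,t_it_j=\zeta\,t_jt_i
\qquad\text{for all }i,j.
\end{equation}
\end{defn}

For $i=j$ the second relation follows from the first. For $i\ne j$ the
relations for $(i,j)$ and for $(j,i)$ are equivalent, by the definition
of a $\zeta$-family. Hence the generators of $\Lambda$, formed with
$q_{ij}=\zeta^{-1}\chi(g_i,g_j)$, are parameters. We call them the
\emph{free} parameters.

\begin{lma}\label{power}
Let $t_1,\ldots,t_n$ be parameters for a $\zeta$-family
$(g_1,\ldots,g_n)$, and let $x_i\in A_{g_i}$. Then
$$(t_1x_1+\ldots+t_nx_n)^n=t_1\cdots t_n\,[x_1,\ldots,x_n].$$
\end{lma}

\begin{proof}
Words with a repeated parameter vanish, so the left side is
$\sum_\sigma t_{\sigma(1)}\cdots t_{\sigma(n)}\,
x_{\sigma(1)}\cdots x_{\sigma(n)}$. Sorting the parameters by
\eqref{rel} exchanges each inverted pair once, so
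$t_{\sigma(1)}\cdots t_{\sigma(n)}=\rho(\sigma)\,t_1\cdots t_n$.
\end{proof}

\begin{eg}
If $\chi=1$ and $\zeta=-1$, the parameters are Grassmann variables, and
$(t_1x_1+t_2x_2)^2=t_1t_2(x_1x_2-x_2x_1)$. If $\chi(g_i,g_j)=\zeta$ for
all $i,j$, they commute, and the bracket is the usual polarization
$\sum_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$ of $x^n$.
\end{eg}

\section{Primitive Elements}

\begin{lma}[Potter's identity]\label{potter}
Let $\zeta$ be a primitive $n$-th root of unity. If $YX=\zeta XY$ in a
$k$-algebra, then $(X+Y)^n=X^n+Y^n$.
\end{lma}

\begin{proof}
It is enough to work in $Q=k\langle X,Y\rangle/(YX-\zeta XY)$, which is
free over $k$. Let $W_r$ be the sum of all words with $r$ letters $X$
and $n-r$ letters $Y$. Such a word has the form $Yu$ or $Xu$, and
accordingly
$$Yu=\zeta^r\,uY\qquad\text{or}\qquad
Xu=\zeta^{-(n-r)}\,uX=\zeta^r\,uX.$$
Moving the first letter to the end permutes these words, so
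$W_r=\zeta^rW_r$. For $0<r<n$ we have $1-\zeta^r\ne0$ in the domain
$k$, hence $W_r=0$.
\end{proof}

We can now prove the main theorem of \cite{P1}.

\begin{thm}[Pareigis]\label{main}
Let $A$ be a $(G,\chi)$-algebra, $\zeta$ a primitive $n$-th root of
unity, $(g_1,\ldots,g_n)$ a $\zeta$-family, and $x_i\in A_{g_i}$. Then
in $A\tensor A$
$$[x_1\tensor1+1\tensor x_1,\ldots,x_n\tensor1+1\tensor x_n]
=[x_1,\ldots,x_n]\tensor1+1\tensor[x_1,\ldots,x_n].$$
\end{thm}

\begin{proof}
Take the free parameters, and put $X=\sum t_i(x_i\tensor1)$ and
$Y=\sum t_i(1\tensor x_i)$ in $\Lambda\tensor(A\tensor A)$. By
\eqref{rel},
$$YX=\sum_{i,j}\chi(g_i,g_j)\,t_it_j\,(x_j\tensor x_i)
=\zeta\sum_{i,j}t_jt_i\,(x_j\tensor x_i)=\zeta XY.$$
Hence $(X+Y)^n=X^n+Y^n$. Apply Lemma \ref{power} to the three powers
and compare the coefficients of $t_1\cdots t_n$.
\end{proof}

Let $H$ be a $(G,\chi)$-Hopf algebra, that is, a Hopf algebra in the
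category of $G$-graded modules braided by $\chi$. Write $P_g(H)$ for
the set of $x\in H_g$ with $\Delta(x)=x\tensor1+1\tensor x$, and
$P(H)=\bigoplus_gP_g(H)$.

\begin{cor}\label{prim}
If $\zeta$ and $(g_1,\ldots,g_n)$ are as in Theorem \ref{main} and
$x_i\in P_{g_i}(H)$, then
$[x_1,\ldots,x_n]\in P_{g_1+\ldots+g_n}(H)$.
\end{cor}

\begin{proof}
Since $\Delta$ is a homomorphism of graded algebras,
$\Delta[x_1,\ldots,x_n]=[\Delta x_1,\ldots,\Delta x_n]$. Now use
Theorem \ref{main}.
\end{proof}

\begin{rem}
Lemma \ref{potter} also suffices for an algebra $A$ in a category of
Yetter-Drinfeld modules with braiding $\tau$, the setting of \cite{P2}.
There a bracket is the product $\nabla z$ of a tensor
$z\in A^{\tensor n}$ on which each adjacent braiding $\tau_i$ acts as
$\zeta$. Read the letters $X,Y$ as the maps $a\mapsto a\tensor1$ and
$a\mapsto1\tensor a$. For a word $w=w_1\cdots w_n$ let $f(w)$ be the
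product in $A\tensor A$ of $(w_1\tensor\ldots\tensor w_n)(z)$. From
$\nabla(Y\tensor X)=\tau=\nabla(X\tensor Y)\tau$ we get
$f(uYXv)=\zeta f(uXYv)$. So $f$ is a well defined linear map on the
part of degree $n$ of $k\langle X,Y\rangle/(YX-\zeta XY)$, and Lemma
\ref{potter} gives
$\nabla(X+Y)^{\tensor n}z=\nabla z\tensor1+1\tensor\nabla z$.
\end{rem}

\section{Lie Identities and Enveloping Algebras}

The remaining identities for brackets are also statements about powers.
If the degrees of $a$ and $b$ form a $(-1)$-family, Definition
\ref{bracket} gives $[a,b]=ab-\chi(\deg a,\deg b)\,ba$. This is the
binary bracket in parts (2) and (3) below; the $n$-ary brackets are
formed with $\zeta$.

\begin{thm}[{\cite[Theorems 2.5 and 2.6]{P1}}]\label{lie}
Let $A$ be a $(G,\chi)$-algebra and $(g_1,\ldots,g_n)$ a
$\zeta$-family, and let $x_i,y_i$ denote elements of $A_{g_i}$. In
{\rm(2)} and {\rm(3)} assume $\zeta^n=1$.
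\begin{enumerate}
\item For $\sigma\in S_n$,
$$[x_1,\ldots,x_n]=\rho(\sigma)\,[x_{\sigma(1)},\ldots,x_{\sigma(n)}].$$
\item If $(g_1,\ldots,g_{n+1})$ is a $\zeta$-family, then
$$\sum_{i=1}^{n+1}\Big(\prod_{j<i}\zeta^{-1}\chi(g_j,g_i)\Big)
[x_i,[x_1,\ldots,\hat x_i,\ldots,x_{n+1}]]=0.$$
\item If $x\in A_h$ and each $(h,g_i)$ is a $(-1)$-family, then
$$[x,[y_1,\ldots,y_n]]=\sum_{i=1}^n\Big(\prod_{j<i}\chi(h,g_j)\Big)
[y_1,\ldots,[x,y_i],\ldots,y_n].$$
\end{enumerate}
\end{thm}

The factor $\chi(h,g_j)$ in (3) is the one used in the proof and the
examples of \cite{P1}. The statement in the arXiv version has the two
arguments interchanged.

\begin{proof}
(1) Take the free parameters and apply Lemma \ref{power} to two
orderings of the sum $\sum t_ix_i$. This gives
$$t_1\cdots t_n\,[x_1,\ldots,x_n]
=t_{\sigma(1)}\cdots t_{\sigma(n)}\,[x_{\sigma(1)},\ldots,x_{\sigma(n)}],$$
and it remains to sort the parameters.

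(2) Take the free parameters $t_1,\ldots,t_{n+1}$ and put
$$X=\sum t_ix_i,\qquad T_i=t_1\cdots\hat t_i\cdots t_{n+1},\qquad
b_i=[x_1,\ldots,\hat x_i,\ldots,x_{n+1}].$$
Each $(g_i,\deg b_i)$ is a $(-1)$-family, because $\zeta^{2n}=1$.
Grouping the terms of $X^n$ by the missing parameter, we get
$X^n=\sum T_ib_i$ from Lemma \ref{power}. By \eqref{rel} and
$\zeta^n=1$ we have $T_it_i=\chi(g_i,\deg b_i)\,t_iT_i$, whereas
$t_jT_i=T_it_j=0$ for $j\ne i$. Therefore
$$0=XX^n-X^nX=\sum_it_iT_i\,[x_i,b_i].$$
Sorting $t_iT_i$ produces the stated coefficients.

(3) Form $\Lambda$ with one more generator $s$, where $s^2=0$ and
$t_is=\chi(h,g_i)\,st_i$. Put $Z=sx$ and $Y=\sum t_iy_i$, so that
$ZY-YZ=\sum_ist_i[x,y_i]$. By Lemma \ref{power} and the Leibniz rule,
$$st_1\cdots t_n\,[x,[y_1,\ldots,y_n]]=ZY^n-Y^nZ
=\sum_i\sum_{a+b=n-1}Y^a\,(st_i[x,y_i])\,Y^b.$$
The inner sum equals $(t_1y_1+\ldots+st_i[x,y_i]+\ldots+t_ny_n)^n$,
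since in both expressions only the terms containing each $t_j$ once
survive. The elements $t_1,\ldots,st_i,\ldots,t_n$ are parameters for
the $\zeta$-family $(g_1,\ldots,h+g_i,\ldots,g_n)$, because
$\zeta\,t_j(st_i)=\chi(h+g_i,g_j)\,(st_i)t_j$. By Lemma \ref{power} the
inner sum is therefore
$$t_1\cdots t_{i-1}\,s\,t_i\cdots t_n\,[y_1,\ldots,[x,y_i],\ldots,y_n].$$
Move $s$ to the front and compare coefficients.
\end{proof}

A \emph{$(G,\chi)$-Lie algebra} in the sense of \cite{P1} is a graded
module $P$ with a multilinear bracket
$P_{g_1}\times\ldots\times P_{g_n}\to P_{g_1+\ldots+g_n}$ for each
primitive $n$-th root of unity $\zeta$ and each $\zeta$-family
$(g_1,\ldots,g_n)$, subject to the identities (1)--(3).\footnote{In
characteristic 2 one also admits $n=2$, $\zeta=-1$. Lemma \ref{potter}
is obvious in this case, and all other arguments are unchanged.}
Corollary \ref{prim} and Theorem \ref{lie} thus give the following.

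\begin{cor}
For every $(G,\chi)$-Hopf algebra $H$, the module $P(H)$ is a
$(G,\chi)$-Lie algebra.
\end{cor}

The enveloping algebra $U(P)$ is the quotient of the tensor algebra of
$P$ in which each bracket of $P$ is identified with the corresponding
sum of Definition \ref{bracket}. So every graded linear map from $P$ to
a $(G,\chi)$-algebra that preserves brackets extends to a homomorphism
on $U(P)$.

\begin{thm}[{\cite[Theorem 4.6]{P1}}]
For every $(G,\chi)$-Lie algebra $P$, the algebra $U=U(P)$ is a
$(G,\chi)$-Hopf algebra in which the image of $P$ is primitive.
\end{thm}

\begin{proof}
We use the same letter for an element of $P$ and its image. By Theorem
\ref{main}, $x\mapsto x\tensor1+1\tensor x$ extends to a homomorphism
$\Delta:U\to U\tensor U$. The zero map extends to
$\varepsilon:U\to k$. The coalgebra axioms hold on generators, hence on
$U$.

Let $U^{op}$ have the product $a\circ b=\chi(\deg a,\deg b)\,ba$, and
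write $\circ$ also for the product of $\Lambda\tensor U^{op}$. For
$X=\sum t_ix_i$ as in Lemma \ref{power}, relation \eqref{rel} gives
$X^m\circ X=\zeta^mX^{m+1}$. The elements $1,\zeta,\ldots,\zeta^{n-1}$
are the roots of $z^n-1$, so their product is $(-1)^{n-1}$. Hence
$(-X)^{\circ n}=-X^n$. By Lemma \ref{power} the map $P\to U^{op}$,
$x\mapsto-x$, preserves brackets, so it extends to a homomorphism
$S:U\to U^{op}$.

Put $f=\nabla(1\tensor S)\Delta$ and $f'=\nabla(S\tensor1)\Delta$,
where $\nabla$ is the product of $U$. For $x\in P_h$ and $a\in U_g$,
expanding $\Delta(x)\Delta(a)$ and $\Delta(a)\Delta(x)$ gives
$$f(xa)=xf(a)-\chi(h,g)f(a)x,\qquad f'(ax)=f'(a)x-\chi(g,h)\,xf'(a).$$
Since $f(1)=f'(1)=1$, both maps vanish on the generators and then, by
induction, on all nonempty products of generators. Thus
$f(a)=f'(a)=\varepsilon(a)1$ for all $a$, and $S$ is an antipode.
\end{proof}

\end{document}
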